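\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Par}{\mathrm{Par}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\SpT}{Sp\mathrm{T}}
\newcommand{\SST}{\mathrm{SST}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\Rem}{\operatorname{rem}}
\newcommand{\suc}{\operatorname{suc}}
\newcommand{\PAII}{P^{A\mathrm{II}}}
\newcommand{\QAII}{Q^{A\mathrm{II}}}
\newcommand{\LRAII}{\mathrm{LR}^{A\mathrm{II}}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\tRec}{\widetilde{\mathrm{Rec}}}
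\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Symplectic tableaux and column insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Watanabe's Littlewood-Richardson map of type $A\mathrm{II}$ sends a semistandard tableau to a pair consisting of a symplectic tableau and a recording tableau.
  We give a short combinatorial proof of his theorem that this map is bijective and that the recording tableaux are characterized by five explicit conditions.
  The only result that the proof takes from the literature is Pieri's rule for column insertion.
  The main point is that the reduction map on columns is a Pitman transform and, on suitable pairs of columns, reverses order.
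\end{abstract}

\maketitle

\section{Introduction}
\subsection{Branching rules}
On restriction to $Sp_{2n}(\mathbb{C})$, the irreducible polynomial representation of $GL_{2n}(\mathbb{C})$ of highest weight $\lambda$ splits into irreducible representations.
Let $m_{\lambda,\nu}$ be the multiplicity of the one of highest weight $\nu$.
Littlewood's formula \cite{Lit50} computes $m_{\lambda,\nu}$ when $\lambda$ has at most $n$ parts, and Sundaram's rule \cite{Sun90} does so for every $\lambda$.

Watanabe \cite{Wat23} found a rule that comes with a simple algorithm.
Starting from a semistandard tableau, one deletes certain pairs of entries from the first column, inserts the rest of that column into the remaining tableau, and repeats.
The process ends at a symplectic tableau in the sense of King \cite{Kin76}, and the boxes lost on the way form a recording tableau.
Watanabe proved that this is a bijection, and he determined the recording tableaux.
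His proof uses combinatorial $R$-matrices, representations of a quantum symmetric pair, an analysis of bumping routes, and Sundaram's rule.
He also expressed the belief that the bijectivity has a combinatorial proof.
The theorem was later applied to the Naito--Sagaki conjecture in \cite{NSW26}.

The work closest to ours is that of Azenhas.
In \cite{Aze26a} she treats the surjectivity combinatorially, undoing each step of the algorithm by reverse column insertion, inverse reduction, and concatenation.
In \cite{Aze26b} she computes the inverse reduction through a decomposition of symplectic columns into intervals.
The delicate question is whether the concatenation is semistandard.
It is examined for several families of columns in \cite{Aze26a} and \cite{Aze26c}.

\subsection{Results}
We prove both parts of \cite[Theorem 3.1.4]{Wat23}, restated below as Theorem \ref{thm: main}, from the definitions and Pieri's rule.
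We undo the algorithm in the same three stages as Azenhas, and answer the concatenation question for all columns at once.

Write $\ba \preceq \bc$ if the column $\ba$ can stand immediately to the left of the column $\bc$ in a semistandard tableau, and let $\red(\ba)$ be what remains of $\ba$ after the deletion.
The new ingredient is Proposition \ref{prop: reversal}: if $\red(\ba) \subseteq \bc$ and $|\bc| \leq |\ba|$, then
\begin{equation}\label{eq: intro}
  \ba \preceq \bc \iff \red(\bc) \preceq \red(\ba).
\end{equation}
Take for $\ba$ and $\bc$ the first columns before and after one step of the algorithm.
The left-hand side then expresses semistandardness, and the right-hand side expresses the lattice condition on recording tableaux.
Since \eqref{eq: intro} is an equivalence, it shows both that Watanabe's conditions are necessary and that they are sufficient.
No counting argument or earlier branching rule is needed.
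The lift of the bijection to quantum symmetric pairs, also constructed in \cite{Wat23}, is a separate result which we do not discuss.

\subsection{Pitman transforms}
We encode a column by a lattice path.
The reduction map then becomes Pitman's transform \cite{Pit75}, and we invert it in the usual way, by future minima.
Column insertion was described by such transforms in \cite{OCo03}.
Proposition \ref{prop: two columns} is a form of the classical link between insertion and the Littlewood-Richardson rule (see \cite{Tho78} and \cite[Section 5.1]{Ful97}); we include a direct proof.

The statement \eqref{eq: intro} was suggested by viewing the reduction map as a maximal power of a Kashiwara operator and comparing with Littelmann's string cones in rank two \cite{Lit98}.
For King tableaux in the setting of crystals and Howe duality, see \cite{Lee19, HeKw20, GGL21}.
Crystals play no role in the proofs.

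\subsection{Organization}
Section \ref{sect: prelim} contains the definitions, and Section \ref{sect: main} the statement of the theorem.
Column insertion is studied in Section \ref{sect: ins} and the reduction map in Section \ref{sect: red}; these two sections are independent of each other.
They are combined in Section \ref{sect: rec}.

\subsection*{Notation}
A positive integer $n$ is fixed, and $[a,b]$ stands for the set of integers $x$ with $a \leq x \leq b$.

\section{Preliminaries from combinatorics}\label{sect: prelim}
This section sets up the objects that appear in the algorithm.

\subsection{Partitions}
We write $\ell(\lambda)$ for the number of nonzero parts of a partition $\lambda$, $D(\lambda)$ for its Young diagram, and $\Par_{\leq m}$ for the set of partitions with $\ell(\lambda) \leq m$.
Deleting the first column of $D(\lambda)$ gives a partition $\bar\lambda$.
The number of boxes of a skew shape $\lambda/\mu$ is $|\lambda/\mu|$.
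We call $\lambda/\mu$ a \emph{vertical strip} if $\lambda_i - \mu_i \in \{0,1\}$ for all $i$, and then put
\[
  \row(\lambda/\mu) := \{ i \mid \lambda_i > \mu_i \}.
\]

\subsection{Columns and tableaux}
A \emph{column} is a subset $\ba = (a_1 < \dots < a_l)$ of $[1,2n]$, possibly empty.
Its counting function is
\[
  \ba(x) := |\ba \cap [1,x]| \qquad (x \in [0,2n]).
\]

\begin{defi}
  For columns $\ba$ and $\bb$, we write $\ba \preceq \bb$ if $\ba(x) \geq \bb(x)$ for all $x \in [0,2n]$.
  Equivalently, $|\ba| \geq |\bb|$ and $a_i \leq b_i$ for all $i \in [1,|\bb|]$.
\end{defi}

We apply this partial order also to the sets $\row(\lambda/\mu) \subseteq [1,2n]$.

Let $\SST_{2n}(\lambda)$ be the set of semistandard tableaux $T$ of shape $\sh(T) = \lambda$ with entries in $[1,2n]$.
All semistandard tableaux below have entries in this range.
We write $T = (\ba \mid \bar T)$, where $\ba$ is the first column of $T$ and $\bar T$ is the rest; both are empty if $T$ is.
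For a semistandard tableau $U$ with first column $\bt$, the concatenation $(\ba \mid U)$ is a semistandard tableau if and only if $\ba \preceq \bt$.

\begin{defi}[\cite{Kin76}]
  A column $\ba$ is \emph{symplectic} if $a_i \geq 2i-1$ for all $i \in [1,|\ba|]$.
  A semistandard tableau is \emph{symplectic} if its first column is.
  The symplectic tableaux of shape $\nu$ form the set $\SpT_{2n}(\nu)$.
\end{defi}

The condition on $\ba$ says that $(1,3,\dots,2n-1) \preceq \ba$, that is,
\begin{equation}\label{eq: symplectic}
  \ba(2i) \leq i \quad \text{for all } i \in [0,n].
\end{equation}
The set $\SpT_{2n}(\nu)$ is nonempty exactly when $\ell(\nu) \leq n$; for such $\nu$, fill row $i$ with $2i-1$.

\subsection{Column insertion}
To insert a letter $x$ into a semistandard tableau $U$, look for the least entry $y \geq x$ of the first column.
If there is none, append $x$ to that column.
Otherwise $x$ takes the place of $y$, and the \emph{bumped} letter $y$ is inserted into $\bar U$ by the same rule.
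For a column $\bb = (b_1 < \dots < b_k)$, the plactic product $\bb * U$ is the result of inserting $b_1, \dots, b_k$ in this order.

\begin{prop}[{Pieri's rule; see \cite[Sections 1.1 and A.2]{Ful97}}]\label{prop: Pieri}
  Let $\alpha \in \Par_{\leq 2n}$.
  The map $(\bb, U) \mapsto \bb * U$ is a bijection from the set of pairs of a column $\bb$ and a tableau $U \in \SST_{2n}(\alpha)$ onto the union of the sets $\SST_{2n}(\beta)$ for which $\beta/\alpha$ is a vertical strip.
\end{prop}

\subsection{Reduction map and successor map}
The following two definitions are Watanabe's \cite{Wat23}.

\begin{defi}\label{def: red}
  Let $\ba = (a_1 < \dots < a_l)$ be a column.
  If $l \leq 1$, put $\Rem(\ba) := \emptyset$.
  If $l \geq 2$, put $\Rem(\ba) := \Rem(a_1,\dots,a_{l-2}) \sqcup \{ a_{l-1}, a_l \}$ when
  \[
    a_l \text{ is even}, \quad a_{l-1} = a_l - 1, \quad a_l < 2l - |\Rem(a_1,\dots,a_{l-2})| - 1,
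  \]
  and $\Rem(\ba) := \Rem(a_1,\dots,a_{l-1})$ otherwise.
  The \emph{reduction} of $\ba$ is $\red(\ba) := \ba \setminus \Rem(\ba)$.
\end{defi}

\begin{defi}
  The \emph{successor} of a semistandard tableau $T = (\ba \mid \bar T)$ is $\suc(T) := \red(\ba) * \bar T$.
\end{defi}

\section{Main result}\label{sect: main}
\subsection{Statement}
Let $\lambda \in \Par_{\leq 2n}$ and $T \in \SST_{2n}(\lambda)$, and put $\nu^k := \sh(\suc^k(T))$ for $k \geq 0$.
Lemma \ref{lem: suc} will show that $\nu^0 \supseteq \nu^1 \supseteq \cdots$ and that $\suc^k(T)$ is eventually constant.
Its final value is denoted by $\PAII(T)$.
Writing $k$ in the boxes of $\nu^{k-1}/\nu^k$ for each $k > 0$, we get a filling $\QAII(T)$ of $\lambda/\sh(\PAII(T))$.

Let $\nu \in \Par_{\leq n}$ with $\nu \subseteq \lambda$.
The fillings of $\lambda/\nu$ of the form $\QAII(T)$ with $T \in \SST_{2n}(\lambda)$ are the \emph{recording tableaux}; they form the set $\Rec_{2n}(\lambda/\nu)$.
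For any filling $Q$ of $\lambda/\nu$ by positive integers, let $Q[k]$ count the entries equal to $k$, and let $Q_{\leq r}[k]$ count those in the first $r$ rows.
Let $\tRec_{2n}(\lambda/\nu)$ consist of the fillings $Q$ with the following properties.
\begin{enumerate}
  \item[(R1)] Each row is strictly decreasing from left to right.
  \item[(R2)] Each column is weakly decreasing from top to bottom.
  \item[(R3)] $Q[k]$ is even for all $k > 0$.
  \item[(R4)] $Q[k] \geq 2(\ell(\nu^{k-1}) - n)$ for all $k > 0$, where $D(\nu^{k-1})$ consists of $D(\nu)$ and the boxes with entry at least $k$.
  \item[(R5)] $Q_{\leq r}[k+1] \leq Q_{\leq r}[k]$ for all $r, k > 0$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3.1.4]{Wat23}}]\label{thm: main}
  Let $\lambda \in \Par_{\leq 2n}$.
  \begin{enumerate}
    \item The map $\LRAII : T \mapsto (\PAII(T), \QAII(T))$ is a bijection
    \[
      \SST_{2n}(\lambda) \rightarrow \bigsqcup_{\nu \in \Par_{\leq n},\ \nu \subseteq \lambda} \SpT_{2n}(\nu) \times \Rec_{2n}(\lambda/\nu).
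    \]
    \item $\Rec_{2n}(\lambda/\nu) = \tRec_{2n}(\lambda/\nu)$ for every $\nu \in \Par_{\leq n}$ with $\nu \subseteq \lambda$.
  \end{enumerate}
\end{thm}

\subsection{Outline of the proof}
It is enough to decide when a tableau $S = (\bc \mid \bar S)$ is the successor of a tableau of a prescribed shape $\lambda$ (Proposition \ref{prop: step}).
Pieri's rule factors $S$ as $\bb * U$ with $\sh(U) = \bar\lambda$.
At most one column $\ba$ of length $\ell(\lambda)$ reduces to $\bb$ (Lemma \ref{lem: inverse}), so the only candidate is $(\ba \mid U)$.
It is semistandard if and only if $\ba \preceq \bc$ (Lemma \ref{lem: first column}), hence if and only if $\red(\bc) \preceq \bb$ (Proposition \ref{prop: reversal}).
The last condition depends only on shapes (Proposition \ref{prop: two columns}), and it turns out to be (R5).

\section{Insertion of columns}\label{sect: ins}
Here we describe how column insertion interacts with the order $\preceq$.

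\subsection{The first column}
Let $U = (\bt \mid \bar U)$ be a semistandard tableau and $\bb = (b_1 < \dots < b_k)$ a column.
When $b_i$ is inserted, the letters $b_1, \dots, b_{i-1}$ are too small to be bumped.
So $b_i$ bumps the least entry of $\bt$ which is \emph{available} to it, meaning at least $b_i$ and not yet bumped.
Call this entry $u_i$ if it exists.
If $u_{i+1}$ exists, it was available to $b_i$, so $u_i$ exists and $u_i < u_{i+1}$.
The bumped letters thus form a column $\bu \subseteq \bt$ and enter $\bar U$ in increasing order.
Therefore
\begin{equation}\label{eq: split}
  \bb * U = (\bc \mid \bu * \bar U), \qquad \bc = \bb \sqcup (\bt \setminus \bu), \qquad \bb \preceq \bu.
\end{equation}

\begin{lem}\label{lem: first column}
  With this notation, the following hold for columns $\be$, $\ba$, $\bv$.
  \begin{enumerate}
    \item\label{item: e} If $\be \subseteq \bt$, then $\bb \preceq \be$ if and only if $\bu \preceq \be$.
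    \item\label{item: a} If $\ba \supseteq \bb$, then $\ba \preceq \bt$ if and only if $\ba \preceq \bc$.
    \item\label{item: v} If $\bv \subseteq \bc$, then $\bv \preceq \bb$ if and only if $\bv \preceq \bu$ and $|\bv| \geq |\bb|$.
  \end{enumerate}
\end{lem}

\begin{proof}
  By \eqref{eq: split}, we have $\bc(x) - \bt(x) = \bb(x) - \bu(x) \geq 0$ for all $x$.
  This gives the ``if'' parts of \eqref{item: e} and \eqref{item: a} and the ``only if'' part of \eqref{item: v}.

  Suppose that $\bb \preceq \be \subseteq \bt$.
  Let $i \leq |\be|$, and assume inductively that $u_j \leq e_j$ for all $j < i$.
  Then $e_i$ is available to $b_i$, so $u_i$ exists and $u_i \leq e_i$.
  This proves \eqref{item: e}.

  A letter $y \in \bc \setminus \bb = \bt \setminus \bu$ is available to every $b_i \leq y$, so each such $b_i$ bumps a letter smaller than $y$.
  Hence $\bb(y) \leq \bu(y-1)$.
  Together with $\bb \preceq \bu$, this yields
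  \begin{equation}\label{eq: contact}
    \bb(y-1) = \bu(y-1), \quad \bb(y) = \bu(y), \quad \bc(y) = \bt(y) \qquad (y \in \bc \setminus \bb).
  \end{equation}

  Suppose that $\ba \supseteq \bb$ and $\ba \preceq \bt$.
  The function $\ba(x) - \bc(x)$ vanishes at $x = 0$.
  It drops in passing from $y-1$ to $y$ only if $y \in \bc \setminus \ba \subseteq \bc \setminus \bb$, and by \eqref{eq: contact} its new value is then $\ba(y) - \bt(y) \geq 0$.
  So it is never negative, which proves \eqref{item: a}.

  Suppose that $\bv \subseteq \bc$, $\bv \preceq \bu$, and $|\bv| \geq |\bb|$.
  The function $\bv(x) - \bb(x)$ is nonnegative at $x = 2n$.
  It drops in passing from $y$ back to $y-1$ only if $y \in \bv \setminus \bb \subseteq \bc \setminus \bb$, and by \eqref{eq: contact} its new value is then $\bv(y-1) - \bu(y-1) \geq 0$.
  This proves \eqref{item: v}.
\end{proof}

We record two familiar special cases:
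\begin{align}
  \bb * U &= (\bt \mid \bb * \bar U) && \text{if } \bb \subseteq \bt, \label{eq: subset} \\
  \bb * U &= (\bb \mid U) && \text{if } \bb \preceq \bt. \label{eq: concat}
\end{align}
In the first case, every letter of $\bb$ bumps its own copy.
In the second, Lemma \ref{lem: first column} \eqref{item: e} with $\be = \bt$ gives $\bu = \bt$ and $\bc = \bb$, and $\bt * \bar U = U$ by induction on the number of columns.

\subsection{Two successive insertions}

\begin{prop}\label{prop: two columns}
  Let $\bb$ and $\bd$ be columns and $U$ a semistandard tableau.
  Let $\alpha$, $\beta$, $\gamma$ be the shapes of $U$, $\bb * U$, $\bd * (\bb * U)$.
  Then $\bd \preceq \bb$ if and only if $\row(\gamma/\beta) \preceq \row(\beta/\alpha)$.
\end{prop}

\begin{proof}
  We use induction on the number of columns of $\beta$.
  If $\beta$ is empty, then so is $\bb$, and both conditions hold.
  Otherwise, apply \eqref{eq: split} twice:
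  \[
    \bb * U = (\bc \mid \bu * \bar U), \qquad \bd * (\bb * U) = (\bc' \mid \bv * (\bu * \bar U)),
  \]
  where $\bv \subseteq \bc$ is the column bumped by $\bd$.
  Since $\bb \subseteq \bc$, Lemma \ref{lem: first column} \eqref{item: e} for the second insertion shows that $\bd \preceq \bb$ is equivalent to $\bv \preceq \bb$.
  By Lemma \ref{lem: first column} \eqref{item: v} for the first insertion and the induction hypothesis, this is equivalent to
  \begin{equation}\label{eq: induction}
    \row(\bar\gamma/\bar\beta) \preceq \row(\bar\beta/\bar\alpha) \quad \text{and} \quad |\bv| \geq |\bb|.
  \end{equation}

  Put $X := \row(\beta/\alpha)$, $Y := \row(\gamma/\beta)$, $l := \ell(\alpha)$, and $m := \ell(\beta)$.
  Then
  \[
    \row(\bar\beta/\bar\alpha) = X \cap [1,l], \quad \row(\bar\gamma/\bar\beta) = Y \cap [1,m], \quad |\bb| = X(m), \quad |\bv| = Y(m).
  \]
  So \eqref{eq: induction} says that $Y(r) - X(r) \geq 0$ for $r \leq l$ and for $r = m$.
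  Since $[l+1,m] \subseteq X \subseteq [1,m]$, the function $Y(r) - X(r)$ weakly decreases on $[l,m]$ and weakly increases on $[m,2n]$.
  Hence \eqref{eq: induction} is equivalent to $Y \preceq X$.
\end{proof}

\section{The reduction map as a Pitman transform}\label{sect: red}
The goal of this section is the equivalence \eqref{eq: intro}.

\subsection{Removable entries}
The sets $B_i := \{ 2i-1, 2i \}$ with $i \in [1,n]$ are called \emph{blocks}.
For a column $\ba$ and $i \in [0,n]$, put
\[
  h_\ba(i) := \ba(2i) - i, \qquad M_\ba(i) := \max_{0 \leq j \leq i} h_\ba(j).
\]
The path $h_\ba$ starts at $0$, and its $i$-th step is $|\ba \cap B_i| - 1 \in \{ -1, 0, 1 \}$.
By \eqref{eq: symplectic}, the column $\ba$ is symplectic if and only if $M_\ba$ is identically zero.

\begin{lem}\label{lem: Pitman}
  The set $\Rem(\ba)$ is the union of the blocks $B_i$ with $M_\ba(i) > M_\ba(i-1)$.
  Consequently, $\Rem(\ba)(2i) = 2M_\ba(i)$ and $h_{\red(\ba)} = h_\ba - 2M_\ba$, and $\Rem(\ba)$ is empty if and only if $\ba$ is symplectic.
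\end{lem}

\begin{proof}
  Put $\br_i := \Rem(\ba \cap [1,2i])$.
  We show by induction on $i$ that $\br_i$ is the union of the stated blocks among $B_1, \dots, B_i$, and so has $2M_\ba(i)$ elements.
  By Definition \ref{def: red} and the induction hypothesis, we have $\br_i = \br_{i-1} \sqcup B_i$ if
  \[
    B_i \subseteq \ba \quad \text{and} \quad 2i < 2\ba(2i) - 2M_\ba(i-1) - 1,
  \]
  and $\br_i = \br_{i-1}$ otherwise.
  The inequality means that $h_\ba(i) > M_\ba(i-1)$.
  This already forces the $i$-th step of $h_\ba$ to be $1$, that is, $B_i \subseteq \ba$.
\end{proof}

\subsection{The inverse of the reduction map}
For a column $\bb$, put $g_\bb(i) := -h_\bb(i) = i - \bb(2i)$.

\begin{lem}\label{lem: inverse}
  Let $\bb$ be a column and $p \geq 0$ an integer.
  A column $\ba$ with $\red(\ba) = \bb$ and $|\ba| = |\bb| + 2p$ exists if and only if $\bb$ is symplectic and $p \leq n - |\bb|$.
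  It is then unique, and
  \begin{equation}\label{eq: future min}
    M_\ba(i) = \min \{ p, g_\bb(i), g_\bb(i+1), \dots, g_\bb(n) \} \qquad (i \in [0,n]).
  \end{equation}
\end{lem}

\begin{proof}
  Write $g := g_\bb$, and let $N(i)$ be the right-hand side of \eqref{eq: future min}.

  Suppose that $\ba$ exists.
  By Lemma \ref{lem: Pitman}, we have $M_\ba(n) = p$ and $g = 2M_\ba - h_\ba \geq M_\ba \geq 0$.
  Hence $\bb$ is symplectic and $p \leq g(n) = n - |\bb|$.
  Also $M_\ba \leq N$, because $M_\ba$ is weakly increasing.
  If $M_\ba(i) = p$, then \eqref{eq: future min} follows.
  If not, let $j \in [i,n-1]$ be the last index with $M_\ba(j) = M_\ba(i)$.
  Then $h_\ba(j+1) > M_\ba(j)$ forces $h_\ba(j) = M_\ba(j)$, so $g(j) = M_\ba(i)$, and \eqref{eq: future min} follows again.
  Thus $\bb$ and $p$ determine $M_\ba$, hence $\Rem(\ba)$, hence $\ba$.

  Conversely, suppose that $\bb$ is symplectic and $p \leq n - |\bb|$.
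  Then $N$ increases weakly from $N(0) = 0$ to $N(n) = p$.
  Call $i$ a \emph{jump} if $N(i) > N(i-1)$.
  At a jump we have
  \[
    g(i-1) = N(i-1) < N(i) \leq g(i) \leq g(i-1) + 1,
  \]
  so $\bb \cap B_i = \emptyset$ and $N(i) = g(i) = N(i-1) + 1$.
  Let $\ba$ be the union of $\bb$ and the $p$ blocks $B_i$ at the jumps.
  Then $h_\ba = 2N - g \leq N$, with equality at $0$ and at each jump.
  Hence $M_\ba = N$, and Lemma \ref{lem: Pitman} gives $\red(\ba) = \bb$.
\end{proof}

\subsection{Reversal of the order}

\begin{prop}\label{prop: reversal}
  Let $\ba$ and $\bc$ be columns with $\red(\ba) \subseteq \bc$ and $|\bc| \leq |\ba|$.
  Then $\ba \preceq \bc$ if and only if $\red(\bc) \preceq \red(\ba)$.
\end{prop}

\begin{proof}
  Put $\bb := \red(\ba)$, $\bm := \bc \setminus \bb$, and $2p := |\Rem(\ba)|$, so that $|\bm| \leq 2p$.
  Subtracting counting functions gives
  \[
    \ba \preceq \bc \iff \Rem(\ba) \preceq \bm, \qquad \red(\bc) \preceq \bb \iff \bm \preceq \Rem(\bc).
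  \]
  If $\br$ is a union of blocks, then $\bm(x) - \br(x)$ is monotone on each interval $[2i-2,2i]$.
  Hence both conditions on $\bm$ need only be tested at even $x$.
  By Lemma \ref{lem: Pitman}, equation \eqref{eq: future min}, and $|\bm| \leq 2p$, we obtain
  \begin{align*}
    \Rem(\ba) \preceq \bm &\iff \bm(2i) \leq 2g_\bb(j) \ \text{ for all } 0 \leq i \leq j \leq n, \\
    \bm \preceq \Rem(\bc) &\iff \bm(2j) \geq 2h_\bc(i) \ \text{ for all } 0 \leq i \leq j \leq n.
  \end{align*}
  As $\bm(x)$ is weakly increasing, only the cases $i = j$ matter.
  Substituting $\bm(2i) = \bc(2i) - \bb(2i)$, we find that both conditions read
  \[
    \bb(2i) + \bc(2i) \leq 2i \quad \text{for all } i \in [0,n]. \qedhere
  \]
\end{proof}

\section{Characterization of the recording tableaux}\label{sect: rec}
We now invert one step of the algorithm and deduce Theorem \ref{thm: main}.

\subsection{The image of the successor map}

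\begin{lem}\label{lem: suc}
  Let $S = (\bc \mid \bar S) \in \SST_{2n}(\mu)$, and let $\kappa$ and $\gamma$ be the shapes of $\suc(S)$ and $\red(\bc) * S$.
  Then $\mu/\kappa$ is a vertical strip with $|\Rem(\bc)|$ boxes, and
  \begin{equation}\label{eq: complement}
    \row(\gamma/\mu) = [1,\ell(\mu)] \setminus \row(\mu/\kappa).
  \end{equation}
  If $S$ is symplectic, then $\suc(S) = S$; otherwise $\suc(S)$ has fewer boxes than $S$.
\end{lem}

\begin{proof}
  By \eqref{eq: subset}, we have $\red(\bc) * S = (\bc \mid \suc(S))$.
  Hence $\ell(\kappa) \leq \ell(\gamma) = \ell(\mu)$, and $\mu_i - \kappa_i = 1 - (\gamma_i - \mu_i)$ for $i \leq \ell(\mu)$.
  Since $\gamma/\mu$ is a vertical strip with $|\red(\bc)|$ boxes by Pieri's rule, the first assertions follow.
  The last one follows from Lemma \ref{lem: Pitman} and \eqref{eq: concat}.
\end{proof}

\begin{prop}\label{prop: step}
  Let $\lambda, \mu \in \Par_{\leq 2n}$, $S \in \SST_{2n}(\mu)$, and $\kappa := \sh(\suc(S))$.
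  There is at most one $T \in \SST_{2n}(\lambda)$ with $\suc(T) = S$.
  There is one if and only if
  \begin{enumerate}
    \item[(S1)] $\lambda/\mu$ is a vertical strip,
    \item[(S2)] $|\lambda/\mu|$ is even and at least $2(\ell(\lambda) - n)$, and
    \item[(S3)] $\row(\lambda/\mu) \preceq \row(\mu/\kappa)$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Put $l := \ell(\lambda)$ and $m := \ell(\mu)$.
  If $T$ exists, then (S1) holds and $|\lambda/\mu|$ is an even number $2p$, by Lemmas \ref{lem: suc} and \ref{lem: Pitman}.
  Lemma \ref{lem: inverse} then gives $p \leq n - (l - 2p)$, which is the inequality in (S2).
  We may therefore assume (S1) and (S2), and write $|\lambda/\mu| = 2p$.

  By (S1), the shape $\mu/\bar\lambda$ is a vertical strip with $l - 2p$ boxes, and
  \begin{equation}\label{eq: complement 2}
    \row(\mu/\bar\lambda) = [1,m] \setminus \row(\lambda/\mu).
  \end{equation}
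  By Pieri's rule, $S = \bb * U$ for a unique column $\bb$ and a unique $U \in \SST_{2n}(\bar\lambda)$.
  We have $|\bb| = l - 2p$, so $p \leq n - |\bb|$ by (S2).
  Let $\bt$ and $\bc$ be the first columns of $U$ and $S$.
  The tableaux $T$ in question are exactly the concatenations $(\ba \mid U)$ with
  \begin{equation}\label{eq: candidate}
    |\ba| = l, \qquad \red(\ba) = \bb, \qquad \ba \preceq \bt.
  \end{equation}

  Since $\row(\mu/\kappa) \subseteq [1,m]$, condition (S3) need only be tested on $[0,m]$.
  Taking complements in $[1,m]$ and using \eqref{eq: complement} and \eqref{eq: complement 2}, we see that (S3) is equivalent to $\row(\gamma/\mu) \preceq \row(\mu/\bar\lambda)$, where $\gamma$ is the shape of $\red(\bc) * (\bb * U)$.
  Hence, by Proposition \ref{prop: two columns},
  \begin{equation}\label{eq: S3}
    \text{(S3)} \iff \red(\bc) \preceq \bb.
  \end{equation}

  Suppose that $\bb$ is not symplectic.
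  By Lemma \ref{lem: inverse}, no column satisfies \eqref{eq: candidate}.
  Also (S3) fails: the column $\red(\bc)$ is symplectic by the same lemma, so $\red(\bc) \preceq \bb$ would make $\bb$ symplectic by \eqref{eq: symplectic}.

  Suppose that $\bb$ is symplectic.
  By Lemma \ref{lem: inverse}, exactly one column $\ba$ satisfies the first two conditions in \eqref{eq: candidate}.
  We have $\bb \subseteq \ba$, $\bb \subseteq \bc$, and $|\bc| = m \leq l = |\ba|$.
  Lemma \ref{lem: first column} \eqref{item: a}, Proposition \ref{prop: reversal}, and \eqref{eq: S3} now give
  \[
    \ba \preceq \bt \iff \ba \preceq \bc \iff \red(\bc) \preceq \bb \iff \text{(S3)}. \qedhere
  \]
\end{proof}

\begin{ex}
  \ytableausetup{smalltableaux, centertableaux}
  Let $n = 3$ and
  \[
    S = \ytableaushort{12,35,4}, \qquad \suc(S) = \ytableaushort{12,5}, \qquad \row(\mu/\kappa) = \{2,3\}.
  \]
  For $\lambda = (3,2,2)$, we have $\row(\lambda/\mu) = \{1,3\}$, and (S1)--(S3) hold.
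  Here $\bb = (4)$, $\bt = (1,3,5)$, and $\ba = (1,2,4)$, so that
  \[
    T = \ytableaushort{112,23,45}.
  \]
  For $\lambda = (2,2,2,1)$, we have $\row(\lambda/\mu) = \{3,4\}$, and only (S3) fails.
  Here $\bb = (1,4)$, $\bt = (2,3,5)$, and $\ba = (1,4,5,6)$, so that $\ba \not\preceq \bt$.
\end{ex}

\subsection{Proof of Theorem \ref{thm: main}}
Let $\nu \in \Par_{\leq n}$ with $\nu \subseteq \lambda$, and let $Q$ be a filling of $\lambda/\nu$ by positive integers.
For $k \geq 0$, consider the union of $D(\nu)$ and the boxes with entry greater than $k$.
Conditions (R1) and (R2) say that each of these sets is the diagram of a partition $\nu^k$, and that each $\nu^{k-1}/\nu^k$ is a vertical strip.
In that case $Q[k] = |\nu^{k-1}/\nu^k|$, and $Q_{\leq r}[k]$ is the counting function of $\row(\nu^{k-1}/\nu^k)$.
Thus $Q \in \tRec_{2n}(\lambda/\nu)$ if and only if the partitions $\nu^k$ exist and
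\begin{equation}\label{eq: chain}
  (\nu^{k-1}, \nu^k, \nu^{k+1}) \text{ satisfies (S1)--(S3) in place of } (\lambda, \mu, \kappa) \text{ for all } k > 0.
\end{equation}

Let $T \in \SST_{2n}(\lambda)$.
By Lemma \ref{lem: suc}, the tableaux $\suc^k(T)$ stabilize at a symplectic tableau, whose shape $\nu$ lies in $\Par_{\leq n}$ and is contained in $\lambda$.
Proposition \ref{prop: step} with $S = \suc^k(T)$ shows that their shapes satisfy \eqref{eq: chain}.
Hence $\LRAII(T) \in \SpT_{2n}(\nu) \times \tRec_{2n}(\lambda/\nu)$.

Conversely, let $(P,Q) \in \SpT_{2n}(\nu) \times \tRec_{2n}(\lambda/\nu)$.
Let $\nu^k$ be the partitions attached to $Q$, and choose $K$ with $\nu^K = \nu$.
Since $\suc(P) = P$, a preimage of $(P,Q)$ under $\LRAII$ is the same as the first term of a sequence $P^0, \dots, P^K = P$ with
\[
  P^{k-1} \in \SST_{2n}(\nu^{k-1}), \qquad \suc(P^{k-1}) = P^k \qquad (k \in [1,K]).
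\]
Suppose that $P^K, \dots, P^k$ have been found, where $k > 0$.
Then $\suc(P^k)$ has shape $\nu^{k+1}$, so by \eqref{eq: chain} and Proposition \ref{prop: step} there is exactly one choice of $P^{k-1}$.
Hence $(P,Q)$ has exactly one preimage.

We have shown that $\LRAII$ is a bijection onto $\bigsqcup_\nu \SpT_{2n}(\nu) \times \tRec_{2n}(\lambda/\nu)$.
As every $\SpT_{2n}(\nu)$ in this union is nonempty, it follows that $\Rec_{2n}(\lambda/\nu) = \tRec_{2n}(\lambda/\nu)$.
Both assertions are proved. \qed

\subsection{The branching rule}
Give the letters $2i-1$ and $2i$ the weights $y_i$ and $y_i^{-1}$, and give a tableau the product of the weights of its entries.
The generating function of $\SST_{2n}(\lambda)$ is the restriction to $Sp_{2n}(\mathbb{C})$ of the irreducible character of $GL_{2n}(\mathbb{C})$ of highest weight $\lambda$.
That of $\SpT_{2n}(\nu)$ is the irreducible character of $Sp_{2n}(\mathbb{C})$ of highest weight $\nu$ \cite{Kin76}.

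\begin{cor}[\cite{Wat23}]
  For $\lambda \in \Par_{\leq 2n}$ and $\nu \in \Par_{\leq n}$, the multiplicity $m_{\lambda,\nu}$ equals $|\tRec_{2n}(\lambda/\nu)|$ if $\nu \subseteq \lambda$, and is zero otherwise.
\end{cor}

\begin{proof}
  The successor map deletes whole blocks, so $T$ and $\PAII(T)$ have the same weight.
  Sum over $T \in \SST_{2n}(\lambda)$, and use Theorem \ref{thm: main} and the linear independence of irreducible characters.
\end{proof}

\end{document}
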